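\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{^{(i)}}
\newcommand{\one}{^{(1)}}
\newcommand{\two}{^{(2)}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Incompressible limit with Brinkman's law: a short proof]{A short proof of the incompressible limit for a two-species tumour model with Brinkman's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D\k{e}biec and Schmidtchen on the incompressible limit of a one-dimensional, two-species tumour model governed by Brinkman's law. Compactness of the densities is obtained by comparing two characteristics. Strong convergence of the pressure then follows from monotonicity: its oscillation defect is bounded by a fixed fraction of its own spatial average, and therefore vanishes. The argument needs neither $BV$-estimates on the pressure nor a uniform bound on its initial values.
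\end{abstract}

\maketitle

\section{Introduction}

Mechanical models describe a growing tumour either by a cell density or by a saturated region with a free boundary. The two descriptions are linked by the incompressible limit, in which the pressure law becomes infinitely stiff, cf.~\cite{PQV14}. We consider this limit, $k\to\infty$, for the system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\partial_t n\ii_k-\partial_x\big(n\ii_k\,\partial_xW_k\big)&=n\ii_kG\ii(p_k),\qquad i=1,2,\\
-\nu\,\partial_x^2W_k+W_k&=p_k,
\end{aligned}
\right.
\end{equation}
on $(0,T)\times\R$. Here $n_k\one$ and $n_k\two$ are the densities of two cell types, $G\one$ and $G\two$ are their growth rates, and $\nu>0$ is a fixed viscosity. The total density and the pressure are
\[
n_k:=n\one_k+n\two_k,\qquad p_k:=\Pi_k(n_k),\qquad \Pi_k(z):=\frac{k}{k-1}z^{k-1},
\]
for an integer $k\geq2$. Let $r_k:=n_k\one/n_k$, with $r_k:=0$ where $n_k=0$. The pressure then solves
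\begin{equation}\label{eq:pressure}
\partial_tp_k-\partial_xp_k\,\partial_xW_k=\frac{k-1}{\nu}\,p_kQ_k,
\end{equation}
where
\[
Q_k:=W_k-p_k+\nu r_kG\one(p_k)+\nu(1-r_k)G\two(p_k).
\]
The main obstacle is to exclude oscillations of $p_k$. These are not controlled by those of $n_k$, because $\Pi_k$ approaches a graph with a vertical part.

For one species, Perthame and Vauchelet \cite{PV15} resolved this by a kinetic formulation, and Kim and Turanova \cite{KT18} obtained locally uniform convergence away from the free boundary. For System~\eqref{eq:system} the limit is due to D\k{e}biec and Schmidtchen \cite{DS20}. They prove $BV$-bounds on the densities, deduce an $L^1$-bound on $n_k\partial_xp_k$, and derive an $L^1$-bound on $kp_kQ_k$ from an evolution equation for $|Q_k|$. Together these make a power of the pressure compact. D\k{e}biec, Perthame, Schmidtchen and Vauchelet \cite{DPSV21} reached all dimensions by combining the compactness method of Bresch and Jabin \cite{BJ18} with the kinetic formulation. Limits in which $\nu$ also tends to zero are treated in \cite{DJK25,LL25}.

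Our observation is that none of these tools is needed for the pressure. Suppose that the densities converge strongly, and let $p_\infty$ be the weak limit of $p_k$. The equation for $n_k^m$, used once with $m=k-1$ and once with $m$ fixed, shows that $(p_k-p_\infty)Q_k$ tends weakly to zero. Since $Q_k-W_k$ is decreasing in the pressure, the weak limit $V$ of $(p_k-p_\infty)^2$ then satisfies
\[
(1+2\nu\alpha)\,V\leq K\star V .
\]
Here $K$ is the kernel of Brinkman's law and $-\alpha<0$ bounds the slopes of the growth rates. As $K$ is a probability density, $V=0$. Compactness of the densities, in turn, follows from an elementary inequality for ordinary differential equations.

Several ingredients are borrowed. The functional in Lemma~\ref{lem:two} is the finite-difference form of the $BV$-functional of \cite{DS20}, and the sign cancellation it exploits was found there. The densities are also treated before the pressure in \cite{DPSV21}, and the flow of the velocity field is used in \cite{KT18}. Using large powers of the density to obtain information on the saturated set goes back to Lions and Masmoudi \cite{LM99}. The monotonicity step is in the tradition of Minty \cite{Min62} and of Lions' treatment of compressible flows \cite{Lio98}. Lai and Lu \cite{LL25} make a related use of the strict decrease of the growth rate when $\nu\to0$. What we add is the combination leading to the inequality for $V$. No result of these works is used in the proof.

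Section~\ref{sec:main} contains the assumptions and the theorem. In Section~\ref{sec:apriori} we pass to characteristics and bound the pressure. Sections~\ref{sec:densities} and~\ref{sec:pressure} give the compactness of the densities and of the pressure, and the limit is taken in Section~\ref{sec:limit}. An appendix, not needed for the theorem, constructs solutions for fixed $k$.

\section{Preliminaries and Statement of the Main Result}\label{sec:main}

As in \cite{DS20}, we assume that there are $\alpha,p_M>0$ such that
\begin{equation}\label{eq:G}
G\ii\in C^1(\R),\qquad (G\ii)'\leq-\alpha,\qquad G\ii(p_M)=0,\qquad i=1,2.
\end{equation}
The initial data $n\ii_{0,k}$ are non-negative, and we only require that
\begin{equation}\label{eq:data}
(n\ii_{0,k})_{k\geq2}\ \text{ is bounded in $L^\infty(\R)$ and relatively compact in $L^1_{\rm loc}(\R)$},\qquad i=1,2.
\end{equation}
The data in \cite{DS20} are integrable and have uniformly bounded total variation. They satisfy \eqref{eq:data}, by Helly's theorem and because an integrable function on $\R$ is bounded by its total variation.

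Brinkman's law means that $W_k=K\star p_k$, where $\star$ is convolution in $x$ and
\[
K(x)=\frac1{2\sqrt\nu}\,e^{-|x|/\sqrt\nu},\qquad K\geq0,\qquad \int_\R K\dd x=1,\qquad K'\in L^1(\R).
\]
In particular, for each $t$,
\begin{equation}\label{eq:W}
0\leq W_k\leq\|p_k(t)\|_\infty,\qquad |\partial_xW_k|+|\partial_x^2W_k|\leq C\|p_k(t)\|_\infty .
\end{equation}
A \emph{solution} is a pair of non-negative functions $n\one_k,n\two_k\in L^\infty((0,T)\times\R)$ such that
\begin{equation}\label{eq:weak}
\iint n\ii_k\Big(\partial_t\varphi-\partial_xW_k\,\partial_x\varphi+G\ii(p_k)\varphi\Big)\dd x\dd t=-\int_\R n\ii_{0,k}\,\varphi(0,x)\dd x
\end{equation}
for $i=1,2$ and all $\varphi\in C^1_c([0,T)\times\R)$. No uniformity in $k$ is assumed. This class contains the solutions considered in \cite{DS20}.

\begin{theorem}[Incompressible Limit and Complementarity Relation]\label{thm:main}
Assume \eqref{eq:G} and \eqref{eq:data}, and let $(n\one_k,n\two_k)$ be solutions of System~\eqref{eq:system}. Then, along a subsequence,
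\[
n\ii_k\to n\ii_\infty,\qquad p_k\to p_\infty,\qquad p_kQ_k\to0,
\]
almost everywhere and in $L^q_{\rm loc}((0,T)\times\R)$ for all $1\leq q<\infty$. The limits satisfy $0\leq p_\infty\leq p_M$ and $n_\infty:=n\one_\infty+n\two_\infty\leq1$. With $W_\infty:=K\star p_\infty$, they solve
\begin{equation}\label{eq:limit}
\left\{
\begin{aligned}
\partial_t n\ii_\infty-\partial_x\big(n\ii_\infty\,\partial_xW_\infty\big)&=n\ii_\infty G\ii(p_\infty),\qquad i=1,2,\\
-\nu\,\partial_x^2W_\infty+W_\infty&=p_\infty,
\end{aligned}
\right.
\end{equation}
in the sense of distributions. Moreover, almost everywhere,
\begin{gather}
p_\infty(n_\infty-1)=0,\label{eq:graph}\\
p_\infty\Big(W_\infty-p_\infty+\nu n\one_\infty G\one(p_\infty)+\nu n\two_\infty G\two(p_\infty)\Big)=0.\label{eq:compl}
\end{gather}
\end{theorem}

This contains \cite[Theorem 2.2]{DS20}. The proof given there also relies on the bound $p_k\leq p_M$ and on a uniform bound on the mass, both of which have to be inherited from the data. We need neither.

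Below, $C$ denotes constants independent of $k$, and a subscript indicates an additional dependence. For $0<\tau<T$ we write $S_\tau:=(\tau,T)\times\R$.

\section{Characteristics and A Priori Estimates}\label{sec:apriori}

In this section and the next we drop the index $k$ where no confusion can arise. We use the method of characteristics in the following classical form, see for instance \cite{AC14}. Let $b\in L^\infty(0,T;W^{1,\infty}(\R))$, and let $X$ solve $\partial_tX=b(t,X)$, $X(0,y)=y$. Then $X(t,\cdot)$ is a bi-Lipschitz bijection of $\R$ with
\[
J:=\partial_yX=\exp\int_0^t\partial_xb(s,X(s,y))\dd s .
\]
If $c$ is bounded and $u$ is a bounded weak solution of $\partial_tu+\partial_x(bu)=cu$ with datum $u_0$, then
\[
u(t,X(t,y))\,J(t,y)=u_0(y)\exp\int_0^tc(s,X(s,y))\dd s
\]
almost everywhere. (To see this, test the equation with $\psi(t,X(t,\cdot)^{-1}(x))$ for smooth $\psi$.)

We apply this with $b=-\partial_xW$ and $c=G\ii(p)$, and denote by $N\ii$, $N$, $P$ and $w$ the functions $n\ii$, $n$, $p$ and $W$ evaluated at $(t,X(t,y))$. Recall that $\nu\partial_x^2W=W-p$. After a modification on a null set, for almost every $y$ the functions $N\ii(\cdot,y)$ are Lipschitz continuous and solve
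\begin{equation}\label{eq:ode}
\partial_tN\ii=N\ii\Big(\frac{w-P}{\nu}+G\ii(P)\Big),\qquad P=\Pi_k(N),\qquad N\ii(0,y)=n\ii_{0,k}(y).
\end{equation}

\begin{lemma}[A Priori Estimates]\label{lem:apriori}
We have
\[
n_k\leq C,\qquad \|p_k(t)\|_\infty\leq p_M+\frac1{\alpha(k-1)t},\qquad \int_0^T\|p_k(t)\|_\infty\dd t\leq C .
\]
\end{lemma}

\begin{proof}
Fix $A\geq\max(1,p_M)$ with $n\one_{0,k}+n\two_{0,k}\leq A$ for all $k$. Let $\bar n(t)$ solve
\[
\bar n'=-\alpha\bar n\,(\bar p-p_M),\qquad \bar p:=\Pi_k(\bar n),\qquad \bar n(0)=A .
\]
Then $z:=\bar p-p_M$ is positive, so that $\min(1,p_M/2)\leq\bar n\leq A$. Hence $\alpha\int_0^Tz\dd t=\log(A/\bar n(T))\leq C$. Also $z'=-\alpha(k-1)\bar pz\leq-\alpha(k-1)z^2$, which gives $z\leq1/(\alpha(k-1)t)$. It therefore suffices to prove that $n\leq\bar n$.

Let $E(t):=\|(n(t)-\bar n(t))_+\|_\infty$. Wherever $N>\bar n$, Eqs.~\eqref{eq:G} and \eqref{eq:W} give
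\[
\sum_iN\ii G\ii(P)\leq-\alpha N(P-p_M)\leq\bar n',\qquad w-P\leq\|p(t)\|_\infty-\bar p\leq C_kE .
\]
Summing Eq.~\eqref{eq:ode} over $i$, we find $\partial_t(N-\bar n)_+\leq C_kE$. Thus $E(t)\leq C_k\int_0^tE\dd s$, and $E=0$.
\end{proof}

By Eq.~\eqref{eq:W} and the last bound of the lemma,
\begin{equation}\label{eq:flow}
C^{-1}\leq J\leq C,\qquad |X(t,y)-y|\leq C,\qquad \int_0^T|w(t,y)-w(t,y')|\dd t\leq C|y-y'| .
\end{equation}
By the second bound, on $S_\tau$ we also have
\begin{equation}\label{eq:strip}
p+W+|\partial_xW|+|\partial_x^2W|+|Q|\leq C_\tau,\qquad |\partial_tX|+|\partial_tN\ii|\leq C_\tau .
\end{equation}

\section{Strong Compactness of the Densities}\label{sec:densities}

\begin{lemma}[Comparison of Two Characteristics]\label{lem:two}
For all $t\in[0,T]$ and all $y,y'$ outside a null set,
\[
\sum_i|N\ii(t,y)-N\ii(t,y')|\leq C\sum_i|n\ii_{0,k}(y)-n\ii_{0,k}(y')|+C|y-y'| .
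\]
\end{lemma}

\begin{proof}
Write Eq.~\eqref{eq:ode} as
\[
\partial_tN\ii=N\ii\Big(\frac w\nu+G\ii(0)\Big)-N\ii h\ii(P),\qquad h\ii(p):=\frac p\nu+G\ii(0)-G\ii(p),
\]
and note that $h\ii$ is non-negative and increasing on $[0,\infty)$. We use the notation $[f]:=f(t,y)-f(t,y')$, and set
\[
D:=\big|[N\one]\big|+\big|[N\two]\big|+\big|[N]\big|,\qquad \sigma\ii:=\sign[N\ii]+\sign[N],
\]
with $\sign0=0$. Then $D'=\sum_i\sigma\ii[\partial_tN\ii]$ for almost every $t$.

If $\sigma\ii>0$, then $[N\ii]\geq0$ and $[N]\geq0$, whence $[N\ii h\ii(P)]\geq0$. If $\sigma\ii<0$, these inequalities are reversed. In all cases $\sigma\ii[N\ii h\ii(P)]\geq0$, so the pressure terms can be discarded:
\begin{equation}\label{eq:D}
D'\leq2\sum_i\Big|\Big[N\ii\Big(\frac w\nu+G\ii(0)\Big)\Big]\Big|\leq C\big(1+\|p(t)\|_\infty\big)D+C\big|[w]\big| .
\end{equation}
The claim follows from Gronwall's inequality, Lemma~\ref{lem:apriori} and Eq.~\eqref{eq:flow}.
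\end{proof}

\begin{corollary}[Compactness of the Densities]\label{cor:compact}
The sequences $(n\one_k)_k$ and $(n\two_k)_k$ are relatively compact in $L^1_{\rm loc}((0,T)\times\R)$.
\end{corollary}

\begin{proof}
Let $0<\delta<1$, let $\eta_\delta$ be a standard mollifier, and put $e_{k,\delta}:=\sum_i|n\ii_{0,k}-\eta_\delta\star n\ii_{0,k}|$. By \eqref{eq:data}, the functions $\eta_\delta\star n\ii_{0,k}$ have Lipschitz constant at most $C/\delta$, and $e_{k,\delta}\to0$ in $L^1_{\rm loc}(\R)$ as $\delta\to0$, uniformly in $k$.

Take $t,t'\in(\tau,T)$ and $\xi\in\R$ with $|t-t'|+|\xi|\leq\delta^2$. Given $x$, define $y$ and $y'$ by $x=X(t,y)$ and $x+\xi=X(t',y')$. Eqs.~\eqref{eq:flow} and \eqref{eq:strip} yield
\[
|y-y'|\leq C|X(t,y)-X(t,y')|\leq C_\tau\delta^2,\qquad |N\ii(t',y')-N\ii(t,y')|\leq C_\tau\delta^2 .
\]
Hence, by Lemma~\ref{lem:two},
\[
|n\ii_k(t',x+\xi)-n\ii_k(t,x)|\leq C\big(e_{k,\delta}(y)+e_{k,\delta}(y')\big)+C_\tau\delta .
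\]
We integrate over $|x|<L$ and change variables using Eq.~\eqref{eq:flow}, to obtain
\[
\int_{-L}^L|n\ii_k(t',x+\xi)-n\ii_k(t,x)|\dd x\leq C\int_{-L-C}^{L+C}e_{k,\delta}\dd y+C_\tau L\delta .
\]
The right-hand side tends to zero with $\delta$, uniformly in $k$. Since the densities are uniformly bounded, the Kolmogorov--Riesz theorem applies.
\end{proof}

\section{Strong Compactness of the Pressure}\label{sec:pressure}

From now on, $\wto$ denotes weak-$*$ convergence in $L^\infty(S_\tau)$ for every $\tau$. By Corollary~\ref{cor:compact}, Eq.~\eqref{eq:strip} and a diagonal argument, there is a subsequence along which $n\ii_k\to n\ii_\infty$ almost everywhere and
\[
p_k\wto p_\infty,\qquad Q_k\wto\overline Q,\qquad (p_k-p_\infty)^2\wto V .
\]
Lemma~\ref{lem:apriori} gives $0\leq p_\infty\leq p_M$. As $p_k=\Pi_k(n_k)$ is bounded on each $S_\tau$, we have $n_\infty\leq1$. From the same formula,
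\begin{equation}\label{eq:unsat}
p_k\to0\ \text{ almost everywhere on }\{n_\infty<1\},\qquad\text{and so }\ p_\infty=0\ \text{ there}.
\end{equation}

\begin{lemma}[Two Weak Limits]\label{lem:weak}
We have $p_kQ_k\wto0$ and $p_\infty Q_k\wto0$.
\end{lemma}

\begin{proof}
Let $\varphi\in C^1_c(S_\tau)$ and $1\leq m\leq k-1$. By Eq.~\eqref{eq:ode}, we have $\nu\,\partial_t(N^m)=mN^mQ_k(t,X)$. Multiplying by $\varphi(t,X)J$, integrating by parts in time and returning to the variable $x$, we get
\[
\frac m\nu\iint\varphi\,n_k^mQ_k\dd x\dd t=-\iint n_k^m\big(\partial_t\varphi-\partial_x\varphi\,\partial_xW_k-\varphi\,\partial_x^2W_k\big)\dd x\dd t .
\]
For $m=k-1$ this is the weak form of Eq.~\eqref{eq:pressure}. Since $n_k^m\leq1+p_k$, Eq.~\eqref{eq:strip} implies
\begin{equation}\label{eq:m}
\Big|\iint\varphi\,n_k^mQ_k\dd x\dd t\Big|\leq\frac{C_\varphi}m,
\end{equation}
with $C_\varphi$ independent of $m$ and $k$. The choice $m=k-1$ proves the first claim, because $p_kQ_k$ is bounded on $S_\tau$.

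Now fix $m$ and let $k\to\infty$. Then Eq.~\eqref{eq:m} holds with $n_\infty^m\overline Q$ in place of $n_k^mQ_k$. Letting $m\to\infty$ shows that $\overline Q=0$ almost everywhere on $\{n_\infty=1\}$. Elsewhere $p_\infty=0$, so that $p_\infty Q_k\wto p_\infty\overline Q=0$.
\end{proof}

We set $W_\infty:=K\star p_\infty$ and
\[
Q_\infty:=W_\infty-p_\infty+\nu\sum_in\ii_\infty G\ii(p_\infty).
\]

\begin{lemma}[Strong Convergence of the Pressure]\label{lem:strong}
We have $V=0$. Consequently, $p_k\to p_\infty$ in $L^2_{\rm loc}((0,T)\times\R)$.
\end{lemma}

\begin{proof}
Put $f_k:=p_k-p_\infty$. Lemma~\ref{lem:weak} and $f_k\wto0$ imply
\begin{equation}\label{eq:minty}
f_k(Q_k-Q_\infty)\wto0 .
\end{equation}
Let $o(1)$ stand for functions that are bounded on each $S_\tau$, uniformly in $k$, and tend to zero almost everywhere. On $\{n_\infty=1\}$ we have $r_k\to n\one_\infty$ and $1-r_k\to n\two_\infty$. On this set, therefore,
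\begin{equation}\label{eq:Qdiff}
Q_k-Q_\infty=K\star f_k-f_k+\nu\sum_in\ii_\infty\big(G\ii(p_k)-G\ii(p_\infty)\big)+o(1).
\end{equation}
Multiplying by $f_k$, and using Eq.~\eqref{eq:G} together with $n\one_\infty+n\two_\infty=1$, we obtain
\[
f_k(Q_k-Q_\infty)\leq f_k\,(K\star f_k)-(1+\nu\alpha)f_k^2+o(1).
\]
This inequality also holds on $\{n_\infty<1\}$, where $f_k=o(1)$ by Eq.~\eqref{eq:unsat}. As $K$ is a probability density, $2f_k\,(K\star f_k)\leq f_k^2+K\star(f_k^2)$. Hence, almost everywhere,
\[
2f_k(Q_k-Q_\infty)\leq K\star(f_k^2)-(1+2\nu\alpha)f_k^2+o(1).
\]
Convolution with $K$ is weak-$*$ continuous on $L^\infty(S_\tau)$, so Eq.~\eqref{eq:minty} gives in the limit
\[
(1+2\nu\alpha)\,V\leq K\star V .
\]
Since $V$ is non-negative and bounded on $S_\tau$, it follows that $(1+2\nu\alpha)\|V\|_{L^\infty(S_\tau)}\leq\|V\|_{L^\infty(S_\tau)}$. Thus $V=0$.
\end{proof}

\section{Incompressible Limit and Complementarity Relation}\label{sec:limit}

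\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:strong}, $p_k\to p_\infty$ almost everywhere along a further subsequence. Since $K,K'\in L^1(\R)$, dominated convergence gives $W_k\to W_\infty$ and $\partial_xW_k\to\partial_xW_\infty$ almost everywhere. All these sequences, and the densities, are bounded on each $S_\tau$, so they also converge in $L^q_{\rm loc}$ for $q<\infty$. We may therefore pass to the limit in Eq.~\eqref{eq:weak} for $\varphi\in C_c^1((0,T)\times\R)$, which proves Eq.~\eqref{eq:limit}.

Relation~\eqref{eq:graph} is contained in Eq.~\eqref{eq:unsat}. Finally, $p_kQ_k\to p_\infty Q_\infty$ almost everywhere, by Eq.~\eqref{eq:Qdiff} on $\{n_\infty=1\}$ and by Eq.~\eqref{eq:unsat} on its complement. This sequence is bounded on each $S_\tau$, and its weak limit is zero by Lemma~\ref{lem:weak}. Hence $p_\infty Q_\infty=0$, which is Eq.~\eqref{eq:compl}, and $p_kQ_k\to0$ in the sense stated.
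\end{proof}

\begin{remark}[Mass and Initial Values]
If the initial masses are uniformly bounded, then $n_\infty$ and $p_\infty$ belong to $L^\infty(0,T;L^1(\R))$. Indeed, $N\ii J\leq e^{TG\ii(0)}n\ii_{0,k}$ and $p_\infty\leq p_Mn_\infty$.

If the initial pressures do not exceed $p_M$, the comparison in Lemma~\ref{lem:apriori} applies with the constant $\bar n=\Pi_k^{-1}(p_M)$ and gives $p_k\leq p_M$. Then Eq.~\eqref{eq:strip} holds with $\tau=0$. Along a subsequence for which the data converge, Eq.~\eqref{eq:weak} passes to the limit including its initial term.
\end{remark}

\section{Conclusions}

The proof uses monotonicity in the pressure twice. It allows us to discard the stiff terms when two characteristics are compared, and it forces the oscillation defect of the pressure to vanish. In particular, the uniform $L^1$-bound on $kp_kQ_k$ from \cite{PV15,DS20} is not required. The weak convergence of $p_kQ_k$, obtained by dividing the pressure equation by $k-1$, is enough.

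The dimension enters only through the Lipschitz regularity of the flow. In higher dimensions the velocity is log-Lipschitz and has bounded divergence, and we expect the same argument to recover the limit established in \cite{DPSV21}, with H\"older bounds on the flow replacing the Lipschitz ones. We have not written out this extension. The argument gives no rate of convergence, and it is not uniform as $\nu\to0$.

\section*{Appendix}

For completeness, we show that characteristics also give the existence result \cite[Theorem 2.1]{DS20}: \emph{for fixed $k$ and non-negative data in $L^1(\R)\cap BV(\R)$, System~\eqref{eq:system} has a solution in $L^\infty(0,T;BV(\R)\cap L^\infty(\R))$.}

Choose non-negative representatives of the data with finite pointwise variation. Let $B$ be the Banach space of bounded Borel functions on $\R$. For $(\ell,N\one,N\two)\in B^3$, put $J:=e^\ell$, $P:=\Pi_k(N\one+N\two)$ and
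\[
w(y):=\int_\R K\Big(\int_z^yJ\Big)P(z)J(z)\dd z,\qquad v(y):=\int_\R K'\Big(\int_z^yJ\Big)P(z)J(z)\dd z .
\]
Consider Eq.~\eqref{eq:ode} together with $\partial_t\ell=(P-w)/\nu$ and $\ell(0)=0$. On bounded subsets of $B^3$ we have $|\int_z^yJ|\geq c|y-z|$ for some $c>0$. Since $K'$ decays exponentially, $w\in B$ depends in a Lipschitz way on the unknowns there. The Picard--Lindel\"of theorem gives a local solution, and $N\ii\geq0$ by the form of Eq.~\eqref{eq:ode}. As $w$ is an average of $P$, the proof of Lemma~\ref{lem:apriori} bounds $N\ii$, and then $\partial_t\ell$. The solution therefore exists on $[0,T]$.

Define $X(t,y):=y-\int_0^tv(s,y)\dd s$. The identity $\nu K''=K-\delta_0$ gives $\partial_yv=(w-P)J/\nu=-\partial_tJ$, so that $\partial_yX=J$. Set $n\ii(t,X(t,y)):=N\ii(t,y)$, $p:=\Pi_k(n\one+n\two)$ and $W:=K\star p$. A change of variables shows that $w=W(t,X)$ and $v=\partial_xW(t,X)$, so $X$ is the flow of $-\partial_xW$. The identity $\partial_t(N\ii J)=G\ii(P)N\ii J$ now yields Eq.~\eqref{eq:weak} and a bound on the mass.

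Finally, sum Eq.~\eqref{eq:D} over the consecutive pairs of a finite increasing sequence of points $y_j$. Because $X(t,\cdot)$ is increasing, the terms $|[w]|$ add up to at most $\|\partial_xW(t)\|_{L^1}\leq C\|p(t)\|_{L^1}\leq C_k$. Gronwall's inequality bounds the variation of $N\ii(t,\cdot)$, which equals that of $n\ii(t,\cdot)$. \qed

\end{document}
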